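\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{setup}[theorem]{Setup}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\pmb{k}}
\newcommand{\cnl}{cnl(\pmb{k})}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title{A short solution of the inverse deformation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Eardley and Manoharmayum, and independently Dorobisz, realised every complete noetherian local ring $A$ with finite residue field $\kk$ as the universal deformation ring of the reduction map $SL_n(A)\to GL_n(\kk)$. We give a short proof of their theorem by linear algebra. One argument covers all $n\geq 3$ and all $\kk$, apart from the known exception $(n,\kk)=(3,\F_2)$. It uses neither cohomology nor induction over artinian quotients.
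\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to give a simple solution of the \emph{inverse deformation problem: is every complete noetherian local ring with finite residue field the universal deformation ring of a representation of a profinite group?} The problem was posed by Bleher, Chinburg and de Smit in \cite{bcd}. It was solved by Eardley and Manoharmayum \cite{EM} and, independently, by Dorobisz \cite{dorobisz}.

We first recall the definitions, which go back to Mazur \cite{mazur}, and set up our notation. Rings are commutative with $1$. A local ring $B$ with residue field $\kk$ comes with a fixed identification $B/\m_B=\kk$, where $\m_B$ is the maximal ideal. A bar denotes the reduction of an element, vector or matrix modulo the maximal ideal. When $\kk$ is finite we follow \cite{EM} and use the term \emph{$\cnl$-ring} for a complete noetherian local ring with residue field $\kk$. Such a ring is canonically an algebra over the Witt ring $W$ of $\kk$, and a \emph{$\cnl$-ring homomorphism} is a local $W$-algebra homomorphism.

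A \emph{lift} of a representation $\overline\rho:\Gamma\to GL_n(\kk)$ is a homomorphism $\rho:\Gamma\to GL_n(B)$ which reduces to $\overline\rho$. Two lifts to $B$ are \emph{strictly equivalent} if they are conjugate by a matrix which reduces to the identity $I$. Now let $\Gamma$ be profinite. A $\cnl$-ring $R$, equipped with a continuous lift $\rho_R$, is the \emph{universal deformation ring} of $\overline\rho$ if every continuous lift to a $\cnl$-ring $B$ is strictly equivalent to $f\circ\rho_R$ for exactly one $\cnl$-ring homomorphism $f:R\to B$. Here $f$ is applied to matrices entry by entry.

We shall prove the following.

\begin{mainthm}
Let $\kk$ be a finite field and let $A$ be a $\cnl$-ring. Let $n\geq 3$, with $n\geq 4$ if $\kk=\F_2$, and put $\Gamma:=SL_n(A)$. Write $\rho_A:\Gamma\to GL_n(A)$ for the inclusion and $\overline\rho:\Gamma\to GL_n(\kk)$ for its reduction. Then $\Gamma$ is topologically finitely generated, $\overline\rho$ is absolutely irreducible, and $A$, equipped with $\rho_A$, is the universal deformation ring of $\overline\rho$.

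In particular, all $\cnl$-rings occur as universal deformation rings.
\end{mainthm}

This is the main theorem of \cite{EM}, together with the case $(n,\kk)=(4,\F_2)$, which is excluded there but covered in \cite{dorobisz}.

The note is arranged as follows. Section \ref{prelim} states the one new ingredient, Proposition \ref{main prop}, and collects standard facts about elementary matrices. In Section \ref{main thm proof} we deduce the main theorem in four steps. Section \ref{prop proof} contains the proof of Proposition \ref{main prop}.

We end the introduction with an account of earlier work. The problem grew out of a question of Flach, who asked whether a universal deformation ring can fail to be a complete intersection. Bleher and Chinburg \cite{bc} showed that it can, and the rings $W[[t]]/(p^rt,t^2)$, where $p$ is the characteristic of $\kk$, were realised in \cite{bcd}. We know of three proofs of the general result. The one in \cite{EM} rests on a structure theorem for subgroups of $SL_n$ with full residual image, extending \cite{manoharmayum}, and through it on cohomological results of Cline--Parshall--Scott, Quillen and Sah. Arias-de-Reyna and B\"ockle \cite{AB} treat much more general reductive groups, taking as input the vanishing of an $H^1$ and the non-splitting of an extension. The closest to ours is the elementary proof of Dorobisz \cite{dorobisz}. He reduces to artinian $B$, inducts on the nilpotency index of $\m_B$, and determines the error terms of a lift entry by entry in a series of seven claims. This gives the theorem for $n\geq 4$. He treats $n=3$ separately, and also settles $n=2$, which we do not consider.

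From \cite[\S 5.1]{dorobisz} we take the plan of checking the universal property directly, by showing that a conjugate of any lift sends elementary matrices to elementary matrices. Our Step 3 is the argument given there, and \cite[\S 3]{EM} uses the Steinberg relations in the same way. The general pattern is classical in the study of automorphisms of linear groups (see \cite{PM}, \cite{petechuk}). What is different here is how the conjugate is found. We prove an exact identity over $B$, from which the conjugating matrix can be written down at once. This removes the induction, the error terms and the passage to the limit, and no value of $n$ or $\kk$ needs separate treatment. Mazur's existence theorem is not used either.

\section{Preliminaries: elementary matrices and their lifts}\label{prelim}

Let $e_1,\dots,e_n$ be the standard column vectors. For $i\neq j$ we write $E_{ij}(x):=I+xe_ie_j^{T}$ for the elementary matrix with $x$ in position $(i,j)$. If $E$ and $E'$ are elementary matrices with the same column index $j$, then $(E-I)(E'-I)=0$. The key to the main theorem is that every lift preserves this identity.

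\begin{proposition}\label{main prop}
Let $A$ and $B$ be local rings with residue field $\kk$. Let $n\geq 3$, with $n\geq 4$ if $\kk=\F_2$. Let $\rho:SL_n(A)\to GL_n(B)$ be a lift of the reduction map, and put $N_{ij}(x):=\rho(E_{ij}(x))-I$. Then
\[
N_{ij}(x)\,N_{lj}(y)=0
\]
for all $x,y\in A$ and all $i,j,l$ with $i\neq j$ and $l\neq j$. The case $i=l$ is allowed.
\end{proposition}

We postpone the proof to Section \ref{prop proof}. The rest of the present section is standard. We use freely that a square matrix over a local ring is invertible as soon as its reduction is. In other words, any lift of a basis is a basis.

\begin{proposition}\label{steinberg}
Let $A$ be a local ring. The elementary matrices generate $SL_n(A)$, and for distinct $i,j,l$ and $x,y\in A$ they satisfy the Steinberg relations
\begin{enumerate}[(a)]
\item $E_{ij}(x)E_{ij}(y)=E_{ij}(x+y)$,
\item $[E_{ij}(x),E_{jl}(y)]=E_{il}(xy)$,
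\item $[E_{ij}(x),E_{il}(y)]=I$.
\end{enumerate}
\end{proposition}

\begin{proof}
The relations follow by multiplying out. For generation, take a matrix in $SL_n(A)$ with $n\geq 2$. Its first column contains a unit. After adding the first row to the second if necessary, there is such a unit below the diagonal. One more row operation makes the $(1,1)$ entry equal to $1$. Clear the rest of the first row and column, and repeat with the remaining block, which lies in $SL_{n-1}(A)$.
\end{proof}

\begin{corollary}\label{fg}
If $A$ is a $\cnl$-ring and $n\geq 3$, then $SL_n(A)$ is topologically finitely generated and the reduction map $SL_n(A)\to GL_n(\kk)$ is absolutely irreducible.
\end{corollary}

\begin{proof}
Choose a finite set $\Sigma\subseteq A$ containing $1$, a representative of each residue class, and generators of $\m_A$. It generates a dense subring $A_0$. By (a) and (b), the group generated by all $E_{ij}(x)$ with $x\in\Sigma$ contains all $E_{ij}(x)$ with $x\in A_0$. Its closure therefore contains every elementary matrix, and equals $SL_n(A)$.

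The $\kk$-algebra spanned by the image of $SL_n(A)$ contains the matrices $e_ie_j^T$ for $i\neq j$ and their products, so it is the full matrix algebra.
\end{proof}

\section{Proof of the main theorem}\label{main thm proof}

Let $A$, $n$ and $\Gamma$ be as in the main theorem. By Corollary \ref{fg}, only the universal property remains to be shown. Let $\rho:\Gamma\to GL_n(B)$ be a lift of $\overline\rho$ to a $\cnl$-ring $B$. We may replace $\rho$ by a strictly equivalent lift at any point, and $N_{ij}(x):=\rho(E_{ij}(x))-I$ always refers to the current $\rho$. Note that $N_{ij}(x)$ reduces to $\overline{x}\,e_ie_j^T$.

\begin{proof}[Step 1]
We arrange that each $N_{ij}(x)$ is zero outside column $j$.

Let $P_j$ be the matrix whose $j$-th column is $e_j$ and whose $l$-th column, for $l\neq j$, is $N_{lj}(1)e_j$. It reduces to $I$, so it is invertible. Let $S$ be the matrix whose $j$-th row is the $j$-th row of $P_j^{-1}$ for each $j$, that is, $e_j^TS=e_j^TP_j^{-1}$. Then $S$ also reduces to $I$.

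By Proposition \ref{main prop}, $N_{ij}(x)$ kills every column of $P_j$ other than the $j$-th. Thus $N_{ij}(x)P_j=ze_j^T$ with $z:=N_{ij}(x)e_j$, and so
\[
SN_{ij}(x)S^{-1}=Sz\,e_j^TP_j^{-1}S^{-1}=Sz\,e_j^T .
\]
This is zero outside column $j$. We replace $\rho$ by $S\rho S^{-1}$.
\end{proof}

\begin{proof}[Step 2]
We show that $N_{ij}(x)$ is now also zero outside row $i$.

Let $l\neq i$. We claim that $N_{il}(1)N_{ij}(x)=0$. If $l=j$, this is Proposition \ref{main prop}. If $l\neq j$, the two factors commute by Proposition \ref{steinberg}(c). By Step 1 their product is then zero outside column $j$ and also zero outside column $l$, which proves the claim.

The $i$-th row of $N_{il}(1)$ is a unit times $e_l^T$. So the $i$-th row of $N_{il}(1)N_{ij}(x)$ is a unit times the $l$-th row of $N_{ij}(x)$, and the latter must vanish. Hence
\[
\rho(E_{ij}(x))=E_{ij}(f_{ij}(x))
\]
for certain maps $f_{ij}:A\to B$ satisfying $\overline{f_{ij}(x)}=\overline{x}$.
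\end{proof}

\begin{proof}[Step 3]
We extract a ring homomorphism from the maps $f_{ij}$.

Conjugating $\rho$ by $\diag(f_{1n}(1)^{-1},\dots,f_{n-1,n}(1)^{-1},1)$, which reduces to $I$, we may assume that $f_{in}(1)=1$ for all $i<n$. By Proposition \ref{steinberg}(a) and (b), each $f_{ij}$ is additive and
\begin{equation}\label{mult}
f_{il}(xy)=f_{ij}(x)f_{jl}(y)\qquad\text{for distinct } i,j,l.
\end{equation}
For distinct $i,j<n$, the equation $f_{in}(1)=f_{ij}(1)f_{jn}(1)$ gives $f_{ij}(1)=1$, and then $f_{ij}(1)=f_{in}(1)f_{nj}(1)$ gives $f_{nj}(1)=1$. So all the maps send $1$ to $1$. Putting $y=1$, and then $x=1$, in \eqref{mult} yields $f_{ij}=f_{il}=f_{jl}$ for distinct $i,j,l$. As $n\geq 3$, all the $f_{ij}$ are therefore one and the same map $f$, and $f$ is a ring homomorphism by \eqref{mult}.

Since $\overline{f(x)}=\overline{x}$, the homomorphism $f$ is local, hence continuous, and it preserves Teichm\"uller representatives. So it is a $\cnl$-ring homomorphism. The elementary matrices generate $\Gamma$, and therefore $\rho=f\circ\rho_A$.
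\end{proof}

\begin{proof}[Step 4]
Finally, $f$ is unique. The matrix $E_{12}(x)E_{21}(1)$ has trace $n+x$. So if $f$ is any ring homomorphism for which $f\circ\rho_A$ is conjugate to $\rho$, then
\[
f(x)=\tr\rho\bigl(E_{12}(x)E_{21}(1)\bigr)-n\qquad\text{for all }x\in A.
\]
This proves the main theorem.
\end{proof}

\section{Proof of Proposition \ref{main prop}}\label{prop proof}

The elementary matrices of a fixed column generate an abelian group isomorphic to $A^{n-1}$. We shall see that $n$ matrices suffice to span its image under $\rho$. This forces a quadratic relation, whose coefficients we then determine from the action of $SL_{n-1}(A)$.

\begin{setup}\label{setup}
Let $A$, $B$, $n$ and $\rho$ be as in Proposition \ref{main prop}. Renumbering the coordinates of $A^n$ and $B^n$ in the same way, we may assume that $j=n$. Put $m:=n-1$, and for $v\in A^m$ put
\[
X_v:=\rho\begin{pmatrix} I_m& v\\ 0&1\end{pmatrix}\in GL_n(B).
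\]
We identify elements of $B$ with scalar matrices. We call $v,w\in A^m$ \emph{independent} if $\overline v,\overline w$ are linearly independent over $\kk$. Three properties of the $X_v$ will be used repeatedly.
\begin{enumerate}[label=(X\arabic*)]
\item\label{X1} $X_{v+w}=X_vX_w$. In particular, the $X_v$ commute with one another.
\item\label{X2} If $g\in SL_m(A)$, then a polynomial relation among the $X_v$ with coefficients in $B$ remains true when every $X_v$ is replaced by $X_{gv}$. Indeed, this replacement is conjugation by $\rho(\diag(g,1))$.
\item\label{X3} If $\overline v\neq 0$ and $a(X_v-b)=0$ with $a,b\in B$, then $a=0$. Indeed, some off-diagonal entry of $X_v$ is a unit.
\end{enumerate}
\end{setup}

It suffices to prove that
\begin{equation}\label{goal}
(X_v-1)(X_w-1)=0
\end{equation}
for all $v,w\in A^m$. The first lemma is the familiar argument for commuting matrices with a cyclic vector. Compare its use in \cite{HT} for vector groups acting on projective space.

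\begin{lemma}\label{span}
If $v_1,\dots,v_m$ is a basis of $A^m$, then every $X_u$ is a $B$-linear combination of $1,X_{v_1},\dots,X_{v_m}$.
\end{lemma}

\begin{proof}
The vectors $e_n,X_{v_1}e_n,\dots,X_{v_m}e_n$ reduce to $\binom{0}{1},\binom{\overline v_1}{1},\dots,\binom{\overline v_m}{1}$, so they form a basis of $B^n$. Hence some linear combination $Y$ of $1,X_{v_1},\dots,X_{v_m}$ satisfies $Ye_n=X_ue_n$. The matrix $X_u-Y$ kills $e_n$ and commutes with each $X_{v_i}$, so it kills the whole basis.
\end{proof}

\begin{lemma}\label{relation}
Let $v\in A^m$ with $\overline v\neq 0$. There is an element $b\in B$ such that $(X_v-b)(X_w-b)=0$ for every $w$ independent of $v$.
\end{lemma}

\begin{proof}
Given such a $w$, choose a basis $v,w,u_3,\dots,u_m$ of $A^m$. (There are no $u_i$ if $m=2$.) Applying Lemma \ref{span} to $X_{v+w}=X_vX_w$ and rearranging, we find $b,c,d,d_i\in B$ with
\begin{equation}\label{quadratic}
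(X_v-b)(X_w-c)=d+\sum_{i=3}^m d_iX_{u_i}.
\end{equation}
The linear map which adds one basis vector to another, and fixes all other basis vectors, has determinant $1$. By \ref{X2} we may apply it to \eqref{quadratic}. We then subtract \eqref{quadratic} from the result.

For the map $u_i\mapsto u_i+v$ this gives $d_i(X_v-1)X_{u_i}=0$. As $X_{u_i}$ is invertible, \ref{X3} shows that $d_i=0$. For the maps $w\mapsto w+v$ and $v\mapsto v+w$ it gives, after cancelling $X_w$ and $X_v$ respectively,
\begin{equation}\label{minpoly}
(X_v-1)(X_v-b)=0\qquad\text{and}\qquad (X_w-1)(X_w-c)=0.
\end{equation}
Multiplying \eqref{quadratic} by $X_v-1$ now yields $d(X_v-1)=0$. So $d=0$, and we are left with $(X_v-b)(X_w-c)=0$.

By \ref{X3}, at most one scalar $b$ satisfies the first equation in \eqref{minpoly}. Hence $b$ does not depend on $w$. Finally, the map $w\mapsto v$, $v\mapsto -w$ fixing the $u_i$ has determinant $1$, and it turns the second equation in \eqref{minpoly} into $(X_v-1)(X_v-c)=0$. The same uniqueness gives $c=b$.
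\end{proof}

\begin{proof}[Proof of Proposition \ref{main prop}]
Let $v$ and $b$ be as in Lemma \ref{relation}, and put $Z:=X_v-b$. The space $\kk^m/\kk\overline v\cong\kk^{n-2}$ has more than two elements, because $(n,\kk)\neq(3,\F_2)$. It therefore contains two non-zero elements with non-zero sum. So we can choose $w,w'\in A^m$ such that each of $w$, $w'$ and $w+w'$ is independent of $v$. By Lemma \ref{relation} and \ref{X1},
\[
ZX_w=bZ,\qquad ZX_{w'}=bZ,\qquad ZX_wX_{w'}=bZ.
\]
The last two equations give $ZX_w=Z$, since $X_{w'}$ is invertible. The first then gives $(b-1)Z=0$, and so $b=1$ by \ref{X3}. Thus \eqref{goal} holds whenever $v$ and $w$ are independent.

For fixed $v$, equation \eqref{goal} reads $(X_v-1)X_w=X_v-1$, so its solutions $w$ form a subgroup of $A^m$. Likewise, for fixed $w$ its solutions $v$ form a subgroup. Now a group is generated by the complement of any proper subgroup. Applying this to $\{w:\overline w\in\kk\overline v\}$, we obtain \eqref{goal} for all $w$, provided $\overline v\neq 0$. Applying it to $\{v:\overline v=0\}$, we obtain \eqref{goal} for all $v$ and $w$.
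\end{proof}

\begin{remark}
We never used the continuity of $\rho$. That $A$ and $B$ are $\cnl$-rings mattered only in Corollary \ref{fg} and in recognising $f$ as a $\cnl$-ring homomorphism. The same proof therefore gives the following statement.

\begin{theorem}
Let $\kk$ be any field, and let $A$ and $B$ be any local rings with residue field $\kk$. Let $n\geq 3$, with $n\geq 4$ if $\kk=\F_2$. Then every group homomorphism $SL_n(A)\to GL_n(B)$ lifting the reduction map is strictly equivalent to the one induced by a unique ring homomorphism $A\to B$. This ring homomorphism is local and induces the identity on $\kk$.
\end{theorem}

The pair $(3,\F_2)$ has to be excluded. The standard representation of $SL_3(\F_2)$ is known to lift to $\Z/4\Z$ (see the final remark of \cite{EM}), while there is no ring homomorphism $\F_2\to\Z/4\Z$. In our proof the exclusion enters only in the choice of $w$ and $w'$. Lemma \ref{relation} still applies to such a lift, but there $X_v^2=1$, so that $b=-1$ instead of $b=1$.
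\end{remark}

\begin{thebibliography}{99}

\bibitem{AB}
S.~Arias-de-Reyna and G.~B\"ockle.
Deformation rings and images of Galois representations.
\emph{Algebra Number Theory}, 20(4), 2026. arXiv:2107.03114.

\bibitem{bc}
F.~M. Bleher and T.~Chinburg.
Universal deformation rings need not be complete intersections.
\emph{Math. Ann.}, 337:739--767, 2007.

\bibitem{bcd}
F.~M. Bleher, T.~Chinburg, and B.~de~Smit.
Inverse problems for deformation rings.
\emph{Trans. Amer. Math. Soc.}, 365:6149--6165, 2013.

\bibitem{dorobisz}
K.~Dorobisz.
The inverse problem for universal deformation rings and the special linear group.
\emph{Trans. Amer. Math. Soc.}, 368:8597--8613, 2016. References are to arXiv:1308.1346.

\bibitem{EM}
T.~Eardley and J.~Manoharmayum.
The inverse deformation problem.
arXiv:1307.8356. References are to the 2013 preprint.

\bibitem{HT}
B.~Hassett and Y.~Tschinkel.
Geometry of equivariant compactifications of $\mathbf{G}_a^n$.
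\emph{Internat. Math. Res. Notices}, 1999(22):1211--1230, 1999.

\bibitem{manoharmayum}
J.~Manoharmayum.
A structure theorem for subgroups of $GL_n$ over complete local Noetherian rings with large residual image.
arXiv:1304.1196, 2013.

\bibitem{mazur}
B.~Mazur.
Deforming Galois representations.
In \emph{Galois groups over $\mathbb{Q}$}, Math. Sci. Res. Inst. Publ. 16, pages 385--437. Springer, 1989.

\bibitem{petechuk}
V.~M. Petechuk.
Automorphisms of matrix groups over commutative rings.
\emph{Math. USSR-Sb.}, 45(4):527--542, 1983.

\bibitem{PM}
J.~Pomfret and B.~R. McDonald.
Automorphisms of $GL_n(R)$, $R$ a local ring.
\emph{Trans. Amer. Math. Soc.}, 173:379--388, 1972.

\end{thebibliography}

\end{document}
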